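\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Sustaining an equilibrium with few strategies]{On the Number of Strategies Needed to Sustain an Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Govindan, Laraki and Pahl proved the Hofbauer--Myerson conjecture: a regular Nash equilibrium has index $+1$ iff it can be made unique by adding strategies that are inferior replies to it. Their proof does not bound the number of added strategies, and the bound of von Schemde and von Stengel for bimatrix games is linear in the size of the game. We show that the size of the game is irrelevant. Eight strategies suffice in every bimatrix game. Twelve suffice in every game with finitely many equilibria, whatever the number of players. If the set of equilibria has dimension $D\ge1$, then $D+11$ suffice, and with three or more players linear growth in $D$ is unavoidable.
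\end{abstract}
\maketitle

\section{Introduction}

Myerson \cite{M} asked which equilibria of a familiar game can persist as social norms, and suggested that the answer involves the index. Hofbauer \cite{H} made the question precise by calling an equilibrium \emph{sustainable} when adding or deleting inferior replies can make it the only equilibrium. He conjectured that a regular equilibrium is sustainable exactly when its index is $+1$. The conjecture was proved for two players by von Schemde and von Stengel \cite{SS}, and for any number of players by Govindan, Laraki and Pahl \cite{GLP}. Later work describes the equilibria that perturbations of equivalent games can produce \cite{GLP2} and determines the complexity of finding a sustainable equilibrium of a bimatrix game \cite{KPPY}.

This paper asks how much has to be added. The construction in \cite{SS} uses a number of strategies that is linear in the size of the game. The one in \cite{GLP} rests on the Hopf Extension Theorem and a fine triangulation, and its authors point out that it yields no bound.

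We prove two results. The first gives bounds that depend neither on the number of strategies nor on the number of players. A regular equilibrium of index $+1$ can be made unique with $8$ new strategies in a bimatrix game, and with $\max\{D,1\}+11$ in any game whose set of equilibria has dimension $D$. In particular, $12$ suffice in the regular games for which the conjecture was formulated. The second result shows that $D$ belongs in the bound: with three or more players, $(D+1)/4$ strategies may be necessary.

As an illustration, let both players have the $k\times k$ identity matrix as payoff matrix, with $k\ge 3$ odd. The uniform equilibrium has index $+1$, and there are $2^k-2$ others. However large $k$ is, four new rows and four new columns eliminate all the others and create no new one.

Here is the idea of the proof. We deform the game, in a bounded number of simple moves, into one with a single equilibrium, and follow the given equilibrium along the way. The index hypothesis ensures that it can be kept regular throughout. Each move is carried out by a new strategy that is played with small probability and has a large effect on the opponents' payoffs. These strategies form a ladder, in which each becomes attractive when its predecessor is played enough. The first rung is triggered whenever play is away from the branch being followed, and only the last rung can offset the trigger. An unwanted equilibrium would therefore have to use the whole ladder, and at the end of the deformation there is no unwanted equilibrium.

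Several ingredients have precedents. The ladder is related to complementary pivoting \cite{LH} and to the gadgets that simulate circuits by games \cite{DGP}. The choice of signs and scales in Lemma \ref{matrix} is the device of Fisher and Fuller \cite{FF}. The lower bound encodes polynomial equations as completely mixed equilibria, as in Datta \cite{Da}. The upper bounds do not use the constructions of \cite{SS} or \cite{GLP}.

Section 2 states the results. Sections 3 and 4 prove the upper bounds for two players and for more than two. Section 5 proves the lower bound, and Section 6 lists what remains open.

\section{Definitions and statement of the main theorem}

A game $G$ has players $1,\dots,N$, with $N\ge2$. Player $n$ has a finite set $S_n$ of pure strategies, a set $\Sigma_n$ of mixed strategies and a payoff function $G_n$. Let $\Sigma=\prod_n\Sigma_n$. The set of equilibria is semialgebraic, and $D(G)$ denotes its dimension. Thus $D(G)=0$ iff there are finitely many equilibria.

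As in \cite{H,GLP}, an equilibrium $\s$ of $G$ is \emph{sustainable} if it is the unique equilibrium of a game $\bar G$ such that $G$ and $\bar G$ coincide when each is restricted to its best replies to $\s$. A game \emph{embeds} $G$ if it has the same players, contains the strategies of $G$ (the \emph{old} strategies), and agrees with $G$ on their profiles.

\begin{definition}
For an equilibrium $\s$ of $G$, let $\kappa(G,\s)$ be the least total number of new strategies in a game embedding $G$ in which $\s$ is the unique equilibrium and every new strategy is an inferior reply to $\s$. If there is no such game, $\kappa(G,\s)=\infty$.
\end{definition}

\subsection{Regular equilibria and their index}\label{index}
Fix an equilibrium $\s^*$ and a reference strategy $0_n$ in the support of each $\s_n^*$. Let $I$ be the set of all other strategies in the supports, and let $n(i)$ be the owner of $i\in I$. The numbers $\xi_i=\s_{n(i),i}-\s^*_{n(i),i}$ are coordinates on the face of $\Sigma$ spanned by the supports. Define
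\[
J_{ij}=\frac{\partial}{\partial \xi_j}\Big[G_{n(i)}(0_{n(i)},\s_{-n(i)})-G_{n(i)}(i,\s_{-n(i)})\Big]_{\s=\s^*}\qquad(i,j\in I).
\]
We call $J$ the \emph{matrix of} $\s^*$. The equilibrium is \emph{regular} if it is quasi-strict (all unused strategies are inferior replies) and $\det J\ne0$. Its \emph{index} is then the sign of $\det J$, the empty determinant being $1$; see \cite{GPS,R}. A game is regular if all its equilibria are. Regular games are generic and have finitely many equilibria \cite{Ha}.

We use two elementary facts.
\begin{enumerate}
\item[(R1)] A regular equilibrium has a neighborhood in which every nearby game has exactly one equilibrium. If it is the unique equilibrium, then nearby games also have a unique equilibrium.
\item[(R2)] If $\s^*$ is isolated, every other equilibrium differs from it in the strategies of at least two players.
\end{enumerate}
The first follows from the implicit function theorem and upper semicontinuity. The second, also used in \cite{GLP}, holds because two equilibria that differ for only one player are joined by a segment of equilibria.

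\subsection{Statement of the main theorem}

\begin{theorem}\label{main}
Let $\s^*$ be a regular equilibrium of $G$ with index $+1$.
\begin{enumerate}
\item[(a)] If $N=2$, then $\kappa(G,\s^*)\le8$, with four new strategies for each player.
\item[(b)] If $N\ge3$, then $\kappa(G,\s^*)\le\max\{D(G),1\}+11$, with new strategies for three players only.
\end{enumerate}
\end{theorem}

\begin{corollary}
An equilibrium $\s$ of a regular game has index $+1$ iff $\kappa(G,\s)\le12$. An equilibrium $\s$ of an arbitrary bimatrix game is sustainable iff $\kappa(G,\s)\le8$.
\end{corollary}

\begin{proof}
If $\kappa(G,\s)<\infty$, then $\s$ is sustainable, and a sustainable regular equilibrium has index $+1$ \cite{GLP}. It remains to see that a sustainable equilibrium of a bimatrix game is regular. Every bimatrix game has a quasi-strict equilibrium \cite{No}, so $\s$ is quasi-strict in $\bar G$, and hence in $G$. If $J$ were singular, one player could move slightly within his support while keeping the other indifferent, contrary to uniqueness in $\bar G$.
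\end{proof}

The next theorem shows that part (b) has the right order of growth.

\begin{theorem}\label{lower}
For every $N\ge3$ and every odd $D\ge1$, there is an $N$-player game $G$ with $D(G)=D$ and a regular, completely mixed equilibrium $\s^*$ of index $+1$ such that $\kappa(G,\s^*)\ge(D+1)/4$.
\end{theorem}

\section{Proof of Theorem \ref{main} for two players}

\subsection{Preliminaries}
Write $\s^*=(x^*,y^*)$. Since $J$ is nonsingular, the two supports have the same size. Label each of them $0,\dots,m$, and give the remaining strategies labels above $m$. For either player, $e_i$ denotes pure strategy $i$ and $F_k$ the face spanned by $e_0,\dots,e_k$. Interiors of faces are relative interiors.

Adding a function of the opponent's strategy to a player's payoff changes no best reply, in $G$ or in a game embedding it. So we may assume that row $0$ always gives player 1 the payoff $0$, and that column $0$ always gives player 2 the payoff $0$. Let the linear functions $a_i(y)$ and $b_j(x)$ be the payoffs of row $i$ and column $j$. For $1\le i,j\le m$, put
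\[
A_{ij}=a_i(e_j-e_0),\qquad B_{ji}=b_j(e_i-e_0).
\]
The index hypothesis reads
\begin{equation}\label{sign}
(-1)^m\det A\,\det B>0 .
\end{equation}
Let $\Delta_k$ denote the $k$-th leading principal minor, with $\Delta_0=1$. If $m\ge1$, the labels can be chosen so that, for $1\le k\le m$,
\begin{equation}\label{labels}
b_1(e_0)<0,\quad \Delta_k(B)\neq0,\quad\text{the leading $(k-1)\times k$ block of $A$ has rank $k-1$.}
\end{equation}
Indeed, as $B\neq0$, we can pick row $0$ and columns $0,1$ so that column $1$ does worse than column $0$ against row $0$. Suppose rows $1,\dots,k-1$ and columns $1,\dots,k$ have been picked. The first $k$ rows of $B$ are independent and $\Delta_{k-1}(B)\ne0$, so some choice of row $k$ of the game gives $\Delta_k(B)\neq0$. The first $k$ rows of $A$ are independent and their first $k$ columns have rank at least $k-1$. So, if $k<m$, some choice of column $k+1$ brings this rank to $k$.

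\subsection{An auxiliary game}
We next modify the game on $F_m\times F_m$ so that its restriction to each $F_k\times F_k$ has a completely mixed equilibrium of index $+1$.

\begin{lemma}\label{aux}
There are $u\in\R^m$, a linear function $\theta(y)$, and interior points $\hat x,\hat y$ of $F_m$ with the following properties. For $1\le i,j\le m$, let
\[
h_i=a_i(\hat y)+\theta(\hat y)u_i,\qquad \hat a_i(y)=a_i(y)+\theta(y)u_i-h_i,\qquad \hat b_j(x)=b_j(x)-b_j(\hat x).
\]
\begin{enumerate}
\item[(i)] For $s\in[0,1]$, the equations $a_i(y)+s\theta(y)u_i=0$, $1\le i\le m$, have a unique solution $y^s$ in the affine hull of $F_m$. It is interior to $F_m$, and $\theta(y^s)>0$.
\item[(ii)] For $0\le k\le m$, the equations $\hat b_1=\dots=\hat b_k=0$ have a unique solution $x^{(k)}$ in the affine hull of $F_k$, and it is interior to $F_k$. The same holds for $\hat a_1=\dots=\hat a_k=0$, with solution $y^{(k)}$.
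\item[(iii)] $\hat a_k(y^{(k-1)})\,\hat b_k(x^{(k-1)})<0$ for $1\le k\le m$.
\item[(iv)] $b_1(\hat x)<0$ if $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in\R^m$ and $\hat A=A+uc^\top$. The minor $\Delta_k(\hat A)$ involves only $u_1,\dots,u_k$ and is affine in $u_k$. Its slope is the determinant of the leading $(k-1)\times k$ block of $A$ with the row $(c_1,\dots,c_k)$ appended. By \eqref{labels}, all these slopes are nonzero for generic $c$. Hence we can choose $u_1,\dots,u_m$ in turn so that
\begin{equation}\label{minors}
(-1)^k\Delta_k(\hat A)\Delta_k(B)>0\qquad(0\le k\le m).
\end{equation}
The function $\det(A+suc^\top)$ is affine in $s$. By \eqref{sign} and \eqref{minors} it has the same sign at $0$ and $1$, so it does not vanish on $[0,1]$.

Choose $\theta$ with $\theta(e_j-e_0)=c_j$ for $1\le j\le m$ and $\theta(y^*)=\delta>0$. Then $y^s$ is unique and $y^s=y^*+O(\delta)$ uniformly in $s$, so $y^s$ is interior for small $\delta$. If $\theta(y^s)=0$, then $y^s=y^*$, which is absurd. Since $y^0=y^*$, continuity gives (i).

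Let $\zeta^k$ be the vector in the span of $e_1-e_0,\dots,e_k-e_0$ with $k$-th coordinate $1$ and $b_j(\zeta^k)=0$ for $1\le j<k$. Then $b_k(\zeta^k)=\Delta_k(B)/\Delta_{k-1}(B)$. Put $x^{(0)}=e_0$ and $x^{(k)}=x^{(k-1)}+\tau_k\zeta^k$. Take the $\tau_k>0$ successively so small that $x^{(k)}$ is interior to $F_k$ and $b_1(x^{(k)})<0$. With $\hat x=x^{(m)}$ we obtain (iv), the first half of (ii), and
\[
\hat b_k(x^{(k-1)})=-\tau_k\Delta_k(B)/\Delta_{k-1}(B).
\]
The same construction with $\hat A$ gives the points $y^{(k)}$ and $\hat y=y^{(m)}$. Now (iii) follows from \eqref{minors}.
\end{proof}

\subsection{Eliminating the other equilibria}
The auxiliary game may still have many equilibria. They disappear when strategy $i$ is charged a penalty $t\e^{-i}$, with $t$ determined as follows.

\begin{lemma}\label{lex}
The following holds for all small $\e>0$. Let $x,y\in F_m$ and $t,t'\ge0$. Put $\alpha_0=\beta_0=0$, and $\alpha_i=\hat a_i(y)-t\e^{-i}$, $\beta_j=\hat b_j(x)-t'\e^{-j}$ for $1\le i,j\le m$. Suppose that $x$ is supported on maximizers of $\alpha$, that $y$ is supported on maximizers of $\beta$, and that
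\[
\max_i\alpha_i=t+\sum_{i=1}^m\e^i\hat a_i(y),\qquad \max_j\beta_j=t'+\sum_{j=1}^m\e^j\hat b_j(x).
\]
Then $(x,y)=(\hat x,\hat y)$.
\end{lemma}

\begin{proof}
Write $v=\max_i\alpha_i\ge0$ and $f_i=\e^i\hat a_i(y)$. If $x$ is interior to $F_m$, then $v=0$ and every $f_i=t$, so $(m+1)t=0$. Thus $y=\hat y$, which is interior, and by symmetry $x=\hat x$. The same applies if $y$ is interior.

If the lemma fails, there are therefore solutions along a sequence $\e\to0$ that converge to a pair $(x^\circ,y^\circ)$ of boundary points of $F_m$. Let $k$ be the first index with $\hat a_k(y^\circ)\ne0$, and $l$ the first with $\hat b_l(x^\circ)\ne0$.

We have $f_i\le t+\e^iv$ and $v=t+\sum_if_i$. It follows that $v=O(t)$, and then that $|f_i|=O(t)$ for all $i$. Taking $i=k$ gives $t>0$ and $\e^k=O(t)$. So for $i>k$ we have $f_i=o(t)$ and $\alpha_i<0$. Hence $x^\circ\in F_k$. Moreover:
\begin{enumerate}
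\item if $x^\circ_k>0$, then $f_k\ge t$, so $\hat a_k(y^\circ)>0$;
\item if $x^\circ_0,\dots,x^\circ_{k-1}>0$, then $0=v=kt+f_k+o(t)$, so $\hat a_k(y^\circ)<0$.
\end{enumerate}
Thus $x^\circ$ is not interior to $F_k$, and Lemma \ref{aux}(ii) gives $l\le k$. By symmetry, $l=k$.

The equations $\hat b_1=\dots=\hat b_{k-1}=0$ define a line in the affine hull of $F_k$, so
\[
x^\circ=x^{(k-1)}+s\,(x^{(k)}-x^{(k-1)}),\qquad \hat b_k(x^\circ)=(1-s)\,\hat b_k(x^{(k-1)})
\]
for some $s$. As $x^\circ$ is on the boundary of $F_k$, either $s=0$ and (2) applies, or $s>1$ and (1) applies. In both cases the sign of $\hat a_k(y^\circ)\hat b_k(x^\circ)$ is opposite to that of $\hat b_k(x^{(k-1)})$. By symmetry it is also opposite to that of $\hat a_k(y^{(k-1)})$. This contradicts Lemma \ref{aux}(iii).
\end{proof}

\subsection{The embedding}
Fix $\e\in(0,1/2)$ so small that Lemma \ref{lex} holds and $\sum_{j=1}^m\e^jb_j(\hat x)\le0$; the latter is possible by Lemma \ref{aux}(iv). The set
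\[
Y=\{y^s:0\le s\le1\}\cup[y^1,\hat y]
\]
is compact and interior to $F_m$. Fix $0<\gamma<\min_{y\in Y}y_0$. Fix $K$ larger than every $|\theta(e_j)|$ and every $1+|b_j(e_i)|$. Next, fix $M$ larger than the absolute value of every payoff of $G$, and such that:
\begin{enumerate}
\item[(C1)] if $y\in F_m$ and $q_2,q_3\ge0$ satisfy $a_i(y)+(q_2-Kq_3)u_i=q_3h_i$ for $1\le i\le m$, then $a_i(y)<M(q_2+q_3)$ for $i>m$.
\end{enumerate}
This is possible because the equations give $y-y^*=O(q_2+q_3)$, while $a_i(y^*)<0$ for $i>m$.

Write $g_j(x,p)=\e^j(b_j(x)-p\,b_j(\hat x))$ for $1\le j\le m$, and $\omega(x)=\sum_{i>m}x_i$. Fix $\rho>0$ such that:
\begin{enumerate}
\item[(C2)] if $x\in\Sigma_1$ and $p\in[0,1]$ satisfy $\omega(x)\le\rho$ and $|g_j(x,p)|\le m\rho$ for $1\le j\le m$, then $x_0,\dots,x_m>0$, and $b_j(x)<Mp$ for $j>m$.
\end{enumerate}
For $\rho=0$ the hypotheses force $x=(1-p)x^*+p\hat x$, where the conclusions hold. By compactness (C2) holds for small $\rho>0$.

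Let $\eta>0$. The game $G^\eta$ has new rows $P_0,P_1,P_2,P_3$ and new columns $Q_1,Q_2,Q_3,Q_4$. Write their probabilities as $\eta p_k$ and $\eta q_k$. Let $x,y$ be the vectors of probabilities of the old strategies, with sums $|x|,|y|\le1$. Put
\[
\psi=\gamma|y|-y_0-(1-|y|),\qquad \varphi=\omega(x)-\sum_{j=1}^mg_j(x,p_2)-\rho .
\]
Note that $\psi<1$ and $\varphi<K$ always, and that $\varphi\le-\rho$ if $x=0$. The old rows and columns have payoffs $\alpha_0=\beta_0=0$ and
\begin{align*}
\alpha_i&=a_i(y)+(q_2-Kq_3)u_i-q_3h_i-q_1\e^{-i}, & \beta_j&=b_j(x)-p_2b_j(\hat x)-p_1\e^{-j} &&(1\le i,j\le m),\\
\alpha_i&=a_i(y)-M(q_2+q_3), & \beta_j&=b_j(x)-Mp_2 &&(i,j>m).
\end{align*}
The new ones have payoffs
\begin{align*}
P_0&:\ \eta^{-2}[\psi-q_4], & Q_1&:\ \eta^{-2}[\varphi+p_0-p_3],\\
P_1&:\ \textstyle\sum_{i=1}^m\e^i\alpha_i+(m+1)q_1-\eta, & Q_2&:\ \textstyle\sum_{j=1}^m\e^j\beta_j+(m+1)p_1-\eta,\\
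P_2&:\ \eta^{-2}[q_2-Kq_3-\theta(y)], & Q_3&:\ \eta^{-2}[p_2-1],\\
P_3&:\ \eta^{-2}[q_3-1], & Q_4&:\ \eta^{-2}[p_3-K].
\end{align*}
We call the six expressions in square brackets the \emph{scores}. Every payoff is affine in the opponent's mixed strategy, so $G^\eta$ is a bimatrix game. It embeds $G$. Against $\s^*$ all new strategies have negative payoffs, so they are inferior replies and $\s^*$ remains an equilibrium.

\subsection{Wrapping up the proof}
Suppose that, along a sequence $\eta\to0$, the game $G^\eta$ has an equilibrium other than $\s^*$. We may assume that its support is constant, and we call the strategies in this support \emph{used}. A used strategy has a nonnegative payoff, since $\alpha_0=\beta_0=0$.

\emph{Step 1: the $p_k$ and $q_k$ are bounded.} The sum $\sum_{i=1}^m\e^i\alpha_i$ is the payoff of a mixture of rows $0,\dots,m$. So $P_1$ is used only if $Q_1$ is. Likewise, $Q_2$ is used only if $P_1$ is. We claim that
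\begin{equation}\label{off}
q_1=0\quad\Longrightarrow\quad p_1=q_2=p_3=q_4=0\ \text{ and }\ q_3<1 .
\end{equation}
We have just seen that $p_1=q_2=0$. If $q_3\ge1$, then $P_2$ has a negative score, so $p_2=0$ and hence $q_3=0$. Thus $q_3<1$, which gives $p_3=0$ and then $q_4=0$.

Next, $q_4\le1$. Otherwise $p_0=0$ and $p_3\ge K$, so $q_1=0$, contrary to \eqref{off}.

The payoffs of old strategies are $O(1/\eta)$. So if a player uses an old strategy, his scores are at most $O(\eta)$. If $|x|>0$, the scores of $P_3$ and $P_2$ therefore bound $q_3$ and $q_2$. The $\alpha_i$ are then bounded above, while $P_1$ pays $q_1+O(1)$. So $q_1$ is bounded too, and $|y|\to1$. Similarly, if $|y|>0$, the payoffs of $Q_3,Q_4,Q_1,Q_2$ bound $p_2,p_3,p_0,p_1$ in turn, and $|x|\to1$.

Finally, $|x|=|y|=0$ is impossible. It gives $\psi=-1$ and $\varphi<0$, so $p_0=0$ and $q_1=0$. By \eqref{off}, the new columns then have total probability less than $\eta$.

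Pass to a convergent subsequence. From now on all symbols denote limit values, so $x\in\Sigma_1$ and $y\in\Sigma_2$. The limit has the following properties.
\begin{itemize}
\item $x$ is supported on maximizers of $\alpha$, and $y$ on maximizers of $\beta$.
\item Every score is at most $0$, and equals $0$ if its strategy is used.
\item The payoffs of $P_1$ and $Q_2$ are at most $\max\alpha$ and $\max\beta$ respectively, with equality if the strategy is used.
\end{itemize}

\emph{Step 2: $\psi\le0$ and $\varphi\le0$.} If $\psi>0$, then $q_4>0$ and so $p_3=K$. If $\varphi>0$, then $p_3\ge\varphi$. In either case $p_3>0$. This gives, successively, $q_3=1$, $p_2=1$ and $q_2=K+\theta(y)>0$. So $Q_2$ is used, and hence so is $P_1$. By the choice of $M$ we have $x,y\in F_m$. The hypotheses of Lemma \ref{lex} now hold with $t=q_1$ and $t'=p_1$. Therefore $(x,y)=(\hat x,\hat y)$. But then $\psi=\gamma-\hat y_0<0$ and $\varphi=-\rho$, a contradiction.

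\emph{Step 3: $\psi<0$ and $\varphi<0$.} By Step 2, $y_0\ge\gamma$, so $\max\beta=0$. Write $g_j=g_j(x,p_2)$. The inequalities for column $j$, for $Q_2$ and for $\varphi$ read
\[
g_j\le p_1,\qquad p_1+\sum_jg_j\le0,\qquad \omega(x)-\sum_jg_j\le\rho .
\]
They imply $p_1+\omega(x)\le\rho$ and $|g_j|\le m\rho$. Also $p_2\le1$, so (C2) gives $x_0,\dots,x_m>0$ and $y\in F_m$. Hence $\alpha_0=\dots=\alpha_m=\max\alpha=0$, and the inequality for $P_1$ gives $q_1=0$. Thus
\begin{equation}\label{core}
a_i(y)+(q_2-Kq_3)u_i=q_3h_i\qquad(1\le i\le m).
\end{equation}
By (C1), $\omega(x)=0$.

If $q_3=0$, then $0\le q_2\le\theta(y)$, so $y=y^s$ for some $s\in[0,1]$. If $0<q_3\le 1$, then $p_2=1$, and therefore
\begin{equation}\label{segment}
q_2-Kq_3=\theta(y),\qquad y=(1-q_3)y^1+q_3\hat y .
\end{equation}
In both cases $y\in Y$, so $\psi<0$ and $\beta_0=\dots=\beta_m=0$. The inequality for $Q_2$ gives $p_1=0$. Hence every $g_j=0$ and $\varphi=-\rho$.

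\emph{Step 4: no new strategy is used.} By Step 3, $P_0$ is not used, and then neither is $Q_1$. By \eqref{off}, neither are $P_1,Q_2,P_3,Q_4$. If $q_3>0$, then \eqref{segment} gives
\[
-Kq_3=(1-q_3)\theta(y^1)+q_3\theta(\hat y)>-Kq_3 .
\]
So $q_3=0$, and $y=y^*$ by \eqref{core}. The score of $P_2$ is then $-\theta(y^*)<0$, so $P_2$ is not used, and neither is $Q_3$. Finally, $p_2=0$, $g_j=0$ and $\omega(x)=0$ give $x=x^*$.

Our sequence thus consists of equilibria of $G$ that differ from $\s^*$ and converge to it. This is impossible, as $\s^*$ is isolated. Part (a) is proved. \qed

\section{Proof of Theorem \ref{main} for three or more players}

With a third player, one new strategy can change the entire interaction between two others. This allows a deformation along which $\s^*$ does not move.

\subsection{From a path of games to an embedding}
A \emph{move by player $n$} is a payoff function $H$ that has $H_n=0$ and does not depend on $n$'s strategy. Moves $H^1,\dots,H^L$ define the \emph{path} of games
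\[
G+H^1+\dots+H^{k-1}+\lambda H^k\qquad(1\le k\le L,\ 0\le\lambda\le1).
\]

\begin{lemma}\label{ladder}
Let $n_1,\dots,n_{L+1}$ be players with $n_k\ne n_{k+1}$ for $k\le L$ and $n_{L+1}\neq n_1$. For $k\le L$, let $H^k$ be a move by $n_k$. Let $\s^*$ be an equilibrium of $G$, and let $\varphi_1,\dots,\varphi_r$ be multiaffine functions of $\s_{-n_1}$. Suppose that:
\begin{enumerate}
\item $\varphi_j(\s^*)<0$ for all $j$;
\item $\max_j\varphi_j(\s)>0$ for every equilibrium $\s\ne\s^*$ of every game on the path;
\item the last game on the path has no equilibrium other than $\s^*$.
\end{enumerate}
Then $\kappa(G,\s^*)\le r+L$, with new strategies only for the players $n_k$.
\end{lemma}

\begin{proof}
Give player $n_1$ a set of $r$ new strategies, called rung $1$. For $2\le k\le L+1$, give player $n_k$ one new strategy, called rung $k$. Let $\eta>0$ be small, and write the total probability of rung $k$ as $\eta\lambda_k$. Extend $\varphi_j$ to a multiaffine function $\bar\varphi_j$ by giving it the value $-1$ on pure profiles in which some opponent of $n_1$ plays a new strategy.

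The $j$-th strategy on rung $1$ pays $\eta^{-2}[\bar\varphi_j-\lambda_{L+1}]$, and rung $k+1$ pays $\eta^{-2}[\lambda_k-1]$. These depend only on the owner's opponents. An old strategy of player $n$ pays:
\begin{itemize}
\item $G_n$, if all opponents play old strategies;
\item $\eta^{-1}H^k_n$, if exactly one opponent plays a new strategy and it is on rung $k\le L$;
\item $0$ otherwise.
\end{itemize}
Old payoffs are $O(1/\eta)$. For small $\eta$, all new strategies are inferior replies to $\s^*$.

Consider an equilibrium for small $\eta$. If rung $1$ is not used, then by induction no rung is. In particular $\lambda_{L+1}\le1+\max_j\|\bar\varphi_j\|_\infty$, since otherwise rung $1$ would not be used.

We claim that every player uses some old strategy. A player who does not has $\lambda_k\ge1/((L+1)\eta)$ on one of his rungs, and $k\le L$ by the bound just obtained. Then rung $k+1$ beats all old strategies, so $n_{k+1}$ uses none either. One of these two players is not $n_1$. Hence every $\bar\varphi_j=-1$ and no rung is used, a contradiction.

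It follows that every bracket is at most $O(\eta)$, and is $O(\eta)$ in absolute value if its strategy is used. So the $\lambda_k$ are bounded. Take any sequence of equilibria with $\eta\to0$, and pass to a limit $(\s,\lambda)$. Then $\s\in\Sigma$ is an equilibrium of $G+\sum_{k\le L}\lambda_kH^k$. For $k\le L$ we have $\lambda_k\le1$, with equality if $\lambda_{k+1}>0$, so this game is on the path. Also $\max_j\varphi_j(\s)\le\lambda_{L+1}$.

If $\s\ne\s^*$, then (2) gives $\lambda_{L+1}>0$. The game is then the last one, contrary to (3). So $\s=\s^*$. By (1), rung $1$ is eventually unused along the subsequence, and hence so are all rungs. The equilibria are then equilibria of $G$ at which every $\varphi_j$ is negative, and by (2) they equal $\s^*$. Thus $\s^*$ is the unique equilibrium for small $\eta$.
\end{proof}

\subsection{A dimension count}
Here ``generic'' means outside a semialgebraic set of lower dimension. We use the standard formula for the dimension of the fibers of a semialgebraic map \cite{BCR}.

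\begin{lemma}\label{dim}
Let $\Gamma(R,\tau)$ be a semialgebraic family of games, where $R$ ranges over a Euclidean space $\mathcal R$ and $\tau$ over a semialgebraic set $T$. Let $X\subset\Sigma$ be semialgebraic. Suppose that for each $(\tau,\s)\in T\times X$, the map sending $R$ to the vector of differences $\Gamma_n(s_n,\s_{-n})-\Gamma_n(0_n,\s_{-n})$, for all $n$ and $s_n\neq0_n$, is affine and onto. Then, for generic $R$, the pairs $(\tau,\s)\in T\times X$ with $\s$ an equilibrium of $\Gamma(R,\tau)$ form a set of dimension at most $\dim T$.
\end{lemma}

\begin{proof}
If $\s$ is interior to a face of $\Sigma$ of dimension $f$, indifference on its support imposes $f$ independent affine equations on $R$. So the set of all such triples $(R,\tau,\s)$ has dimension at most $\dim\mathcal R+\dim T$. Now project to $\mathcal R$.
\end{proof}

\subsection{A target game}
We use the notation of Subsection \ref{index}, and put $d=|I|$. Let $\mathcal R$ be the space of games of the form
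\[
R_n(s_n,\s_{-n})=\sum_{n'\neq n}\langle \rho_{n,s_n,n'},\,\s_{n'}-\s^*_{n'}\rangle,\qquad \rho_{n,s_n,n'}\in\R^{S_{n'}} .
\]
Call an $I\times I$ matrix $Z$ \emph{admissible} if $Z_{ij}=0$ whenever $n(i)=n(j)$. The matrix $J$ is admissible. For admissible $Z$, let $H[Z]\in\mathcal R$ be the game in which strategy $i\in I$ pays $-(Z\xi)_i$ and all other strategies pay $0$. Adding $H[Z]$ to a game adds $Z$ to the matrix of $\s^*$. Let $\Pi$ be the game in which strategies outside the support of $\s^*$ pay $-1$ and the others pay $0$.

Each of these games is a sum of terms involving at most two players. Put a term in class $1$ if it does not involve player 1, in class $2$ if it involves player 1 but not player 2, and in class $3$ otherwise. The terms of class $n$ add up to a move by player $n$. So any combination of these games can be added in three moves, by players $1,2,3$ in this order.

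Suppose $d>0$. Since $J$ is admissible and nonsingular, no player owns more than $d/2$ elements of $I$. So $I$ can be ordered cyclically, as $1,\dots,d$, with neighbors having different owners. This is clear for $d=2$. For $d\ge3$ it follows from Dirac's theorem \cite{Di} that a graph on $d$ vertices with minimum degree at least $d/2$ has a Hamiltonian cycle.

Let $E_1,\dots,E_d$ be the matrix units at the positions $(i,i+1)$, taken modulo $d$, listed so that the class of $H[E_k]$ is nondecreasing in $k$. Rotating the labels of $I$, we may assume that $E_d$ is at position $(d,1)$. For admissible $J'$, expand
\[
\det\Big(J'+\sum_kt_kE_k\Big)=\sum_{Q\subset[d]}\mu_Q(J')\prod_{k\in Q}t_k,\qquad [k]=\{1,\dots,k\}.
\]
For $J'=\sum_kE_k$ the left side is $\pm\prod_k(1+t_k)$. Hence all $\mu_Q(J')$ are nonzero for generic admissible $J'$.

\begin{lemma}\label{matrix}
Let $J'$ be admissible, with $\det J'>0$ and all $\mu_Q(J')\ne0$. There are $c_1,\dots,c_d$ such that, with $C=\sum_kc_kE_k$ and $U=C-c_dE_d$:
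\begin{enumerate}
\item[(i)] $\det(J'+\sum_k\lambda_kc_kE_k)>0$ whenever $\lambda_1\ge\dots\ge\lambda_d\ge0$;
\item[(ii)] $\det(C-\sum_{k<d}s_kc_kE_k^\top)>0$ whenever all $s_k\in[0,1]$;
\item[(iii)] $\s^*$ is the unique equilibrium of $H[C-U^\top]+\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\nu\in(0,1)$ with $\nu\sum_{|Q|=k}|\mu_Q|\le|\mu_{[k]}|$ for all $k$. Choose the $c_k$ successively so that $\mu_{[k]}c_1\cdots c_k>0$ and $|c_{k+1}|\le\nu|c_k|$. These conditions persist if $|c_d|$ is decreased.

Let $t_k=\lambda_kc_k$. If $|Q|=k$ and $Q\ne[k]$, then $|\prod_{j\in Q}t_j|\le\nu|t_1\cdots t_k|$. So the terms of each positive degree in the expansion have a nonnegative sum, which proves (i). Note also that $\det C=\mu_{[d]}c_1\cdots c_d>0$.

The matrix in (ii) has entries only at the positions $(i,i+1)$ and $(i+1,i)$, for $i<d$, and at $(d,1)$. The only term of its determinant containing $c_d$ comes from the full cycle, and equals $\det C$. The only other term, present when $d$ is even, comes from the permutation $(1\,2)(3\,4)\cdots$. It is a product of factors $s_kc_k^2\ge0$. This proves (ii).

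For (iii), put $Z=C-U^\top=U-U^\top+c_dE_d$. Strategies outside the support of $\s^*$ are strictly dominated. On the remaining face, the feasible vectors $\xi$ include a ball of some radius $r_0>0$ around $0$. An equilibrium $\xi$ minimizes $\xi'\mapsto\langle\xi',Z\xi\rangle$ over the feasible $\xi'$. Hence
\begin{equation}\label{vi}
r_0\|Z\xi\|\le-\langle\xi,Z\xi\rangle=-c_d\xi_1\xi_d .
\end{equation}
Suppose there are equilibria $\xi\neq0$ along a sequence $c_d\to0$ of the prescribed sign, and let $\zeta$ be a limit of $\xi/\|\xi\|$. By \eqref{vi}, $(U-U^\top)\zeta=0$ and $\operatorname{sign}(c_d)\zeta_1\zeta_d\le0$. The equations say that
\[
\zeta_2=\zeta_{d-1}=0,\qquad U_{i,i+1}\zeta_{i+1}=U_{i-1,i}\zeta_{i-1}\quad(1<i<d).
\]
If $d$ is even they force $\zeta=0$, which is impossible. If $d$ is odd they show that $\zeta_1\zeta_d$ is nonzero and has the sign of $c_1\cdots c_{d-1}$. Then $c_d\zeta_1\zeta_d$ has the sign of $c_1\cdots c_d=\det C>0$, again a contradiction. So (iii) holds when $|c_d|$ is small.
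\end{proof}

If $d=0$, the matrices are empty and the lemma is trivial.

\subsection{Wrapping up the proof}
Let $q=\max\{D(G),1\}+1$. We consider maps $\ell:\Sigma\to\R^q$ that are linear in $\s_{-1}-\s^*_{-1}$. If a semialgebraic set of profiles has dimension less than $q$ and $\s_{-1}\ne\s^*_{-1}$ on it, then a generic $\ell$ has no zero on it. This is because vanishing at one such profile imposes $q$ independent equations on $\ell$.

By (R2), some $\ell^0$ has no zero on the compact set of equilibria of $G$ other than $\s^*$. Now $\s^*$ is an equilibrium of $G+R$ for every $R\in\mathcal R$. By (R1) and upper semicontinuity, there are a neighborhood $\mathcal L$ of $\ell^0$ and an open convex neighborhood $\mathcal O$ of $0$ in $\mathcal R$ with the following property. For $R\in\mathcal O$, the equilibrium $\s^*$ of $G+R$ is regular with index $+1$, and no $\ell\in\mathcal L$ vanishes at any other equilibrium of $G+R$.

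Choose $R$ so small that the three moves adding $R$ stay in $G+\mathcal O$. The matrix $J'$ of $\s^*$ in $G+R$ is an affine function of $R$ onto the admissible matrices, so we can also arrange that Lemma \ref{matrix} applies to it. For $\Lambda>0$, form a path of nine moves by adding, in this order,
\[
R,\qquad \Lambda(H[C]+\Pi),\qquad -\Lambda H[U^\top].
\]

The profile $\s^*$ is a quasi-strict equilibrium of every game on the path. It is regular during the first three moves by the choice of $\mathcal O$, and during the next three by Lemma \ref{matrix}(i). For large $\Lambda$ it is regular during the last three as well, by Lemma \ref{matrix}(ii) and compactness. The last game, divided by $\Lambda$, tends to $H[C-U^\top]+\Pi$ as $\Lambda\to\infty$. In this limit game $\s^*$ is unique and regular. By (R1), $\s^*$ is the unique equilibrium of the last game for large $\Lambda$. Fix such a $\Lambda$.

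All these properties persist if $R$ is perturbed slightly while $C$ and $\Lambda$ are held fixed. Let $X$ be the set of profiles that differ from $\s^*$ for at least two players. At $\s\in X$, each player has an opponent $n'$ with $\s_{n'}\ne\s^*_{n'}$. So the payoffs $R_n(s_n,\s_{-n})$ can be prescribed arbitrarily by the choice of $R$. By Lemma \ref{dim} and (R2), we can therefore perturb $R$ so that the equilibria other than $\s^*$ that occur during the last six moves form a set of dimension at most $1$. Choose $\ell\in\mathcal L$ with no zero on this set.

Let $\mathcal B$ be the set of all equilibria other than $\s^*$ of all games on the path. By (R1) it is compact, and $\ell=(\ell_1,\dots,\ell_q)$ has no zero on it. Put $\ell_{q+1}=-\sum_{j\le q}\ell_j$. Then $\max_j\ell_j>\rho$ on $\mathcal B$ for some $\rho>0$.

Apply Lemma \ref{ladder} with the $q+1$ functions $\varphi_j=\ell_j-\rho$, with $L=9$, and with the players $1,2,3,1,2,3,1,2,3,2$. It gives
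\[
\kappa(G,\s^*)\le q+10=\max\{D(G),1\}+11 .
\]
Part (b) is proved. \qed

\section{Non-generic games: proof of Theorem \ref{lower}}

We surround $\s^*$ with a sphere of equilibria that a few inferior replies cannot remove. Write $D=2r-1$. Regard
\[
V_1=\C^r,\qquad V_2=\C^{r\times r}\oplus\C^{r\times r\times r},\qquad V_3=V_1\oplus V_2
\]
as real Euclidean spaces. For $x\in V_1$ and $y=(v,w)\in V_2$, let $\Phi(x,y)\in V_3$ have the components
\[
x_j-\sum_i\bar x_iv_{ij},\qquad v_{jk}-\sum_i\bar x_iw_{ijk},\qquad w_{ijk}-v_{ij}x_k .
\]
The map $\Phi$ is real affine in each of $x$ and $y$, and its derivative at $0$ is the identity. If $\Phi=0$, substitution gives $v=x\otimes x$, $w=x\otimes x\otimes x$ and $x=\|x\|^2x$. So the zeros of $\Phi$ are the origin and the points $(x,y(x))$ with $\|x\|=1$, where $y(x)=(x\otimes x,\,x\otimes x\otimes x)$.

For $n=1,2,3$, identify $\Sigma_n$ with a full-dimensional simplex in $V_n$ containing the ball of radius $2$ about the origin. Any further players have one strategy and payoff $0$. Let $T,T'$ be linear maps of $V_3$ with positive determinants. For strategies $x,y,z$ of players $1,2,3$, define
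\[
G_1=\langle(x,0),Tz\rangle,\qquad G_2=\langle(0,y),Tz\rangle,\qquad G_3=\langle z,T'\Phi(x,y)\rangle .
\]
The origin $\s^*$ is a completely mixed equilibrium. Its matrix is congruent to $-\left(\begin{smallmatrix}0&T\\T'&0\end{smallmatrix}\right)$, which has determinant $\det T\det T'>0$ because $\dim V_3$ is even. So $\s^*$ is regular with index $+1$.

At an equilibrium with $\Phi(x,y)=0$, the strategies $x$ and $y$ are interior, so $z=0$. Conversely, every profile with $\Phi(x,y)=0$ and $z=0$ is an equilibrium, against which all old strategies pay $0$. At an equilibrium with $\Phi(x,y)\neq0$, the strategy $z$ is on the boundary, so $z\ne0$. At such profiles the map $(T,T')\mapsto(Tz,T'\Phi(x,y))$ is onto. By Lemma \ref{dim}, there are only finitely many equilibria of this kind for generic $(T,T')$. Fix such a pair. The set of equilibria then consists of finitely many points and the sphere of profiles $\s(x)=(x,y(x),0)$, $\|x\|=1$. Thus $D(G)=D$.

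Suppose that $k$ new strategies, all inferior replies to $\s^*$, make $\s^*$ unique. Clearly $k\ge1$. Let $f_j$ be the payoff of the $j$-th new strategy against old profiles, so that $f_j(\s^*)<0$. Put $g_j(x)=f_j(\s(x))-f_j(\s^*)$. The $g_j$ have no common zero on the unit sphere, for at such a zero $\s(x)$ would remain an equilibrium.

Since $f_j$ is multiaffine, $g_j$ is the sum of a real linear function of $x$, a real linear function of $y(x)$, and a real bilinear function of the two. Expand it in monomials in $x$ and $\bar x$. Replacing $x$ by $e^{\mathrm it}x$ multiplies each monomial by $e^{\mathrm iat}$, where $a$ is one of $\pm1$, $\pm2$, $\pm3$, $\pm1\pm2$, $\pm1\pm3$. None of these is divisible by $5$. So, with $\vartheta=e^{2\pi\mathrm i/5}$,
\[
\sum_{l=0}^4g_j(\vartheta^lx)=0 .
\]

Let $W\subset\R^5$ be the subspace of vectors with sum $0$, on which $\mathbb Z/5$ acts by cyclic shifts. The map $x\mapsto(g_j(\vartheta^lx))_{j,l}$ into $W^k$ is equivariant and has no zero. Normalizing it gives an equivariant map $S^{2r-1}\to S^{4k-1}$, and both actions are free. Dold's theorem \cite{Do} states that if a nontrivial finite group acts freely on $S^a$ and $S^b$ and there is a continuous equivariant map $S^a\to S^b$, then $a\le b$. Hence $D\le4k-1$. \qed

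\section{Conclusion}

For regular equilibria of index $+1$, the worst-case number of strategies to be added is now known up to a constant factor. It is bounded for two players. For three or more it has order $D+1$ among games whose set of equilibria has dimension at most $D$, and so it is bounded for generic games.

Two questions remain. First, we do not claim that the constants are optimal. One strategy is not enough in the coordination game of the Introduction: to remove all the pure equilibria it would have to pay more than $1$ against every strategy of the opponent. So the best constant for bimatrix games lies between $2$ and $8$. The best coefficient of $D$ lies between $1/4$ and $1$.

Second, \cite{GLP} shows that every isolated equilibrium of index $+1$ is sustainable, whether or not it is regular. With two players our bound covers all sustainable equilibria. With three or more our proof needs regularity, and we do not know whether a bound independent of the size of the game holds without it.

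\end{document}
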